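\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\dn}[1]{\|#1\|_\diamond}

\title{Optimal scaling of frames at the cost of one reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vectors of a frame $\Phi$ can be rescaled so that the ratio of the frame bounds takes its least possible value $\kappa_\Phi$, which equals one exactly for scalable frames. Once the scalars are known, reconstructing a signal takes about $\sqrt{\kappa_\Phi}$ applications of the analysis and synthesis operators. We prove that finding the scalars is no more expensive, up to logarithmic factors. For every fixed $\veps>0$, a randomized algorithm computes a scaling with ratio at most $(1+\veps)\kappa_\Phi$ from $\sqrt{\kappa_\Phi}$ times polylogarithmically many such applications. The best previous bound of this kind was $\kappa_\Phi^{3/2}$. More generally, we solve mixed packing--covering semidefinite programs with a number of matrix-vector products proportional to the square root of the width, again up to logarithmic factors.
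\end{abstract}

\maketitle

\section{Introduction}
Frames are used in signal processing and numerical analysis because they give redundant representations from which a signal can be recovered stably. Both the stability and the speed of this recovery are governed by the ratio $\kappa$ of the frame bounds. For example, the conjugate gradient version of the frame algorithm \cite{Gro} needs $O(\sqrt\kappa)$ iterations to reduce the error by a constant factor. The ratio can often be improved by multiplying each frame vector by a scalar, and this modification preserves sparsity and fast transforms. The question addressed here is how much work it takes to find the best scalars.

\subsection{Scalability and the Condition Number}
Let $\Phi=\{\varphi_i\}_{i=1}^M$ be a unit norm frame for $\R^N$, identified with its $N\times M$ matrix. For weights $c\in\R^M_+$ put $S(c)=\sum_ic_i\varphi_i\varphi_i^T$. The frame is \emph{scalable} if $S(c)=I$ for some $c$; see \cite{KOPT} and the survey \cite{Oko}.

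Chen, Kutyniok, Okoudjou, Philipp, and Wang \cite{CKOPW} introduced three measures of how close a frame is to being scalable, among them $D_\Phi=\min_c\|S(c)-I\|_F$. They singled out approximate scalability, or $\veps$-scalability, as the more important question for applications, and they called for efficient algorithms. The measure which controls reconstruction is the optimal condition number
\[
\kappa_\Phi=\min_{c\in\R^M_+}\frac{\lambda_{\max}(S(c))}{\lambda_{\min}(S(c))},
\]
studied by Casazza and Chen \cite{CC}. It is the operator norm counterpart of $D_\Phi$, since $\min_c\|S(c)-I\|=(\kappa_\Phi-1)/(\kappa_\Phi+1)$. In numerical linear algebra, its computation is one of the optimal diagonal preconditioning problems which go back to \cite{FS,vdS}.

\subsection{How Hard is it to Scale a Frame?}
Optimal weights solve a semidefinite program \cite{CC,QGHYZ}. General solvers for this program cost far more than a reconstruction. For large frames one therefore wants a method which only applies $\Phi$ and $\Phi^T$ to vectors, and which does so as rarely as possible.

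The best result of this kind that we know is due to Jambulapati, Li, Musco, Shiragur, Sidford, and Tian \cite{JLMSST}, who call the problem \emph{inner scaling}. For fixed $\veps$ they reach the ratio $(1+\veps)\kappa_\Phi$ with $\kappa_\Phi^{3/2}$ products, up to logarithmic factors. Thus finding the weights costs as much as $\kappa_\Phi$ reconstructions. It is pointed out in \cite{JLMST} that the exponent would drop to $1/2$ if mixed packing--covering semidefinite programs could be solved in a number of iterations independent of their width. Such solvers exist for linear programs \cite{You} and for pure packing programs \cite{PTZ,ALO}. To our knowledge, none is available in the mixed semidefinite case.

\subsection{Our Contributions}
We obtain the exponent $1/2$ unconditionally. Our main result, Theorem \ref{t:main}, gives an algorithm which, with probability $1-\eta$, finds weights with condition number at most $(1+\veps)\kappa_\Phi$ using
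\[
\sqrt{\kappa_\Phi}\,\Big(\frac1\veps\log\frac{MN\kappa_\Phi}{\eta}\Big)^{O(1)}
\]
applications of $\Phi$ and $\Phi^T$. It also returns $\kappa_\Phi$ up to a factor $1+\veps$. The theorem covers all mixed packing--covering semidefinite programs in factored form, with the width in place of $\kappa_\Phi$.

There are two obstacles. First, a budget of $\sqrt{\kappa_\Phi}$ products pays for only a few linear solves, so we cannot solve a new system after each of many changes of the weights. We let the weights change \emph{during} one undamped momentum iteration. Each increase of a weight is paid for by a loss of energy, and a maximal inequality for increasing sequences of matrices controls the accumulated effect (Proposition \ref{p:wave}).

Second, weights obtained in this way are fitted to a single signal and may be useless for others. We therefore discard them and keep only the resulting vector, which serves as a bounded substitute for a gradient. Polylogarithmically many random signals then suffice (Proposition \ref{p:learn}).

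Several ingredients are borrowed. Trace potentials and multiplicative updates come from \cite{You,AK,PTZ,ALO,MRWZ}, and the random estimation of many norms at once from \cite{SS}. Reinforcing overloaded coordinates is the idea behind width reduction \cite{CKMST}. The one-step energy inequality is that of accelerated gradient methods \cite{BT}, and boosting a crude solver follows Sherman \cite{She}.

\subsection{Expected Impact}
The result has consequences in three areas; see Subsection \ref{ss:cons}.
\begin{itemize}
\item \emph{$\veps$-Scalability:} Measuring the scalability of a frame, and finding a scaling which attains the measure, both have essentially the cost of using the scaled frame once.
\item \emph{Linear Systems:} Every consistent linear system of full column rank can be solved, up to logarithmic factors, at the rate which conjugate gradients would attain under the best weighting of its equations.
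\item \emph{Eigenvalue Optimization:} The same method applies to the weights of fusion frames, to $E$-optimal design, and to the fastest mixing Markov chain on a graph.
\end{itemize}

\subsection{Outline}
Section \ref{s:prelim} fixes the setting and collects matrix inequalities. In Section \ref{s:one} we treat a maximization problem for one signal. Section \ref{s:learn} turns this into weights which are good on average over a Gaussian signal. In Section \ref{s:main} we pass from averages to the frame bounds and prove the main theorem.

\section{Properties of Weights and Budgets}\label{s:prelim}

\subsection{The General Setting}
Let $\Phi_1,\dots,\Phi_M$ and $\Psi_1,\dots,\Psi_M$ be real matrices. Within each family the number of rows is the same, and it is at most $N$. For $c\in\R_+^M$ define
\[
S(c)=\sum_{i=1}^Mc_i\Phi_i\Phi_i^T,\qquad P(c)=\sum_{i=1}^Mc_i\Psi_i\Psi_i^T,\qquad R(c)=(I+S(c))^{-1}.
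\]
We call $|c|:=\|P(c)\|$ the \emph{budget} of $c$. Here $\|\cdot\|$ is the operator norm, or the Euclidean norm for vectors, and $\|\cdot\|_p$ will be the Schatten norm. We assume that
\begin{equation}\label{e:ass}
\|\Psi_i\|_F=1\ \text{ for all }i,\qquad\|S(c)\|\le|c|\ \text{ for all }c\in\R^M_+,
\end{equation}
and that some $S(c)$ is invertible. The goal is to approximate
\[
\kappa^*=\min_{c\ne0}\kappa(c),\qquad\text{where }\kappa(c)=\frac{|c|}{\lambda_{\min}(S(c))}\ge1.
\]
A unit norm frame corresponds to $\Phi_i=\Psi_i=\varphi_i$, and then $\kappa^*=\kappa_\Phi$. Note that
\begin{equation}\label{e:ci}
c_i\le\tr P(c)\le N|c|.
\end{equation}
For $y\in\R_+^M$ and a vector $x$ we put
\[
|y|_*=\max_{|c|\le1}\sum_ic_iy_i,\qquad[x]^2=\max_{|c|\le1}x^TS(c)x=\big|(\|\Phi_i^Tx\|^2)_i\big|_*.
\]
Then $[\,\cdot\,]$ is a seminorm, $[x]\le\|x\|$, and $x^TS(c)x\le|c|\,[x]^2$.

We work in exact real arithmetic. A \emph{pass} consists of one evaluation of the maps $x\mapsto(\Phi_i^Tx)_i$ and $(f_i)_i\mapsto\sum_i\Phi_if_i$ and of their analogs for $\Psi$. It also includes a number of scalar operations and Gaussian samples linear in the lengths of these vectors.

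Until Subsection \ref{ss:main} we fix $\gamma\in(0,\frac1{10}]$, $\tau_0\in(0,\frac1{16}]$, and a failure probability $\eta\in(0,1)$. Let $p=2m+1$ be the least odd integer with $p\ge7$ and $N^{1/p}\le1+\gamma$, and set
\[
\Gamma=4\log\frac{9M}{\gamma^2},\qquad\Lambda=\frac{7\Gamma}{\tau_0}.
\]
The notation $\Ot$ hides a fixed power of $\gamma^{-1}\log(MN/(\tau_0\eta))$.

\subsection{Matrix Inequalities}
The first part of the next lemma is a variant of a trace inequality from \cite{ALO}.

\begin{lemma}\label{l:trace}
Let $X\succeq0$ be nonzero and let $\Delta$ be symmetric.
\begin{enumerate}
\item[(i)] If $0\preceq\Delta\preceq X/p$, then $\tr(X+\Delta)^p\le\tr X^p+ep\tr(X^{p-1}\Delta)$.
\item[(ii)] We always have
\[
\|X+\Delta\|_p\le\|X\|_p+\frac{\tr(X^{p-1}\Delta)}{\|X\|_p^{p-1}}+\frac p2\,\frac{\|\Delta\|_p^2}{\|X\|_p}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Restricting to the range of $X$, we may assume that $X$ is invertible. Put $X_t=X+t\Delta$ and $h(t)=\tr(X_t^{p-1}\Delta)$. For $\lambda,\mu>0$ and $a,b\ge0$ with $a+b=p-2$ we have $\lambda^a\mu^b+\lambda^b\mu^a\le\lambda^{p-1}\mu^{-1}+\lambda^{-1}\mu^{p-1}$. Computing in an eigenbasis of $X_t$ therefore gives
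\[
h'(t)=\sum_{a+b=p-2}\tr(X_t^a\Delta X_t^b\Delta)\le(p-1)\tr(X_t^{p-1}\Delta X_t^{-1}\Delta)\le h(t),
\]
because $\Delta X_t^{-1}\Delta\preceq\Delta/p$. Hence $h\le e\,h(0)$ on $[0,1]$. The claim follows from $\frac d{dt}\tr X_t^p=p\,h(t)$.

(ii). By Ball, Carlen, and Lieb \cite{BCL}, for $p\ge2$ and all matrices $A,B$,
\[
\tfrac12\big(\|A+B\|_p^2+\|A-B\|_p^2\big)\le\|A\|_p^2+(p-1)\|B\|_p^2.
\]
So $t\mapsto\|X+t\Delta\|_p^2-(p-1)t^2\|\Delta\|_p^2$ is concave. Bound its value at $t=1$ by its tangent at $t=0$, and use $\sqrt{a^2+s}\le a+s/(2a)$.
\end{proof}

Powers of matrices are not monotone. The following substitute for monotonicity is proved by the dyadic chaining of Rademacher and Menshov.

\begin{lemma}\label{l:max}
Let $0\preceq X_1\preceq\dots\preceq X_s$ and $y_i=\max_t\|X_t^m\Psi_i\|_F^2$. Then
\[
|y|_*\le(2+\log_2s)^2\,\tr X_s^{2m}.
\]
\end{lemma}
\begin{proof}
Suppose $0\preceq X\preceq Y$, and let $u$ be a unit eigenvector of $X$ with eigenvalue $\lambda$. Jensen's inequality gives $u^TY^mu\ge(u^TYu)^m\ge\lambda^m$. Thus $\tr(X^mY^m)\ge\tr X^{2m}$, that is,
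\begin{equation}\label{e:incr}
\|Y^m-X^m\|_F^2\le\tr Y^{2m}-\tr X^{2m}.
\end{equation}
Put $X_0=0$, and repeat $X_s$ until the sequence has length $2^J$, where $J=\lceil\log_2s\rceil$. For a dyadic interval $Q=(a,b]\subset(0,2^J]$ with integer endpoints, let $Z_Q=X_b^m-X_a^m$. Each $X_t^m$ is a sum of at most $J+1$ of these matrices, so $y_i\le(J+1)\sum_Q\|Z_Q\Psi_i\|_F^2$. For $|c|\le1$ we obtain
\[
\sum_ic_iy_i\le(J+1)\sum_Q\tr\big(Z_QP(c)Z_Q\big)\le(J+1)\sum_Q\|Z_Q\|_F^2.
\]
By \eqref{e:incr}, each of the $J+1$ dyadic generations contributes at most $\tr X_s^{2m}$ to the last sum.
\end{proof}

\subsection{Random Estimates}\label{ss:est}
Throughout, $\xi$ denotes a standard Gaussian vector. Since $1-\lambda/2\ge2^{-\lambda}$ on $[0,1]$, every matrix $A\neq0$ satisfies
\begin{equation}\label{e:gauss}
\Eb\exp\Big(\frac{\|A\xi\|^2}{4\|A\|_F^2}\Big)\le\sqrt2.
\end{equation}
By an \emph{estimate} of $a\ge0$ we mean a number in $[a,(1+\gamma)a]$. By \eqref{e:gauss} and Bernstein's inequality, averaging $\Ot(1)$ samples of $\|A\xi\|^2$ yields an estimate of $\|A\|_F^2$. Hence, if a symmetric matrix $X$ can be applied with $n\ge1$ passes, then $\Ot(n)$ passes yield estimates of $\tr X^{2m}$ and of all $\|X^m\Psi_i\|_F^2$. For $X=P(v)$ we can also estimate $\tr X^p=\sum_iv_i\|X^m\Psi_i\|_F^2$, and quotients of such quantities.

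Each estimate uses fresh samples. We shall need $\Ot(M\sqrt\Lambda)$ estimates, so we can make all of them valid with probability at least $1-\eta/2$. In the analysis we replace an invalid estimate by the exact value. All statements up to Proposition \ref{p:outer} refer to this idealized algorithm, which agrees with the actual one outside an event of probability $\eta/2$.

\section{Maximization for a Single Signal}\label{s:one}
In this section $H=I+S(w)$ for given weights $w$ with $\|H\|\le\Lambda$, and $\sigma\ge1/\Lambda$. We use the norm
\[
\dn x^2=x^THx+[x]^2/\sigma,
\]
which satisfies $\|x\|^2\le\dn x^2\le2\Lambda\|x\|^2$. The numbers $K$ and $K_1$ below are explicit and do not depend on $w$, $\sigma$, or the input vector.

\subsection{A Momentum Iteration with Growing Weights}
We first maximize a linear functional over the unit ball of $\dn\cdot$ up to a logarithmic factor.

\begin{proposition}\label{p:wave}
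There are $K=\Ot(1)$ and a procedure which, given a vector $b$, uses $\Ot(\sqrt\Lambda)$ passes and does one of the following.
\begin{enumerate}
\item[(a)] It returns $d$ with $\ip bd=1$ and $\dn d\le K$.
\item[(b)] It correctly reports that $\ip bu\le11\dn u$ for all $u$.
\end{enumerate}
\end{proposition}
\begin{proof}
One may picture a mass at position $x$ with velocity $z$, pulled by the force $b$ and held by springs. The $i$th spring has stiffness $v_i$, strain vector $\zeta_i$, and a price $\pi_i$. We always write $X=\sigma P(v)$.

Start with $x=z=0$, $\zeta_i=0$, $\pi_i=0$, and $v_i=1/(\sigma M)$, so that $\tr X=1$. Perform the following two phases $n=\lceil\sqrt\Lambda\rceil$ times.

\smallskip
\emph{Reinforcement.} For each $i$, replace $\pi_i$ by the maximum of $\pi_i$ and an estimate of $\|X^m\Psi_i\|_F^2$. Call $i$ \emph{overloaded} if
\[
\|\zeta_i\|^2+\|\Phi_i^Tz\|^2>\sigma\pi_i.
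\]
For all overloaded $i$, multiply $v_i$ by $1+1/p$ and divide $\zeta_i$ by $1+1/p$. Repeat this round until no index is overloaded.

\smallskip
\emph{Move.} Compute
\[
G=H(x+z)+\sum_iv_i\Phi_i(\zeta_i+\Phi_i^Tz)-b,\qquad z^+=z-\frac G{4\Lambda}.
\]
Replace $(x,z,\zeta_i)$ by $(x+z^+,\,z^+,\,\zeta_i+\Phi_i^Tz^+)$. If now $\ip bx\ge1$, stop and return $d=x/\ip bx$.

\smallskip
If all $n$ moves are made without stopping, report (b).

\smallskip
\emph{Step 1: Energy.} Define
\[
\Ec=x^THx+\sum_iv_i\|\zeta_i\|^2+z^T(4\Lambda I-S(v))z-2\ip bx.
\]
We show by induction that neither $\Ec$ nor $\tr X^p+2ep\,\Ec$ ever increases, and that $\tr X^p\le12p$. As $p\ge7$, the last bound gives
\begin{equation}\label{e:v}
\|X\|\le2,\qquad|v|\le2/\sigma,\qquad S(v)\preceq2\Lambda I.
\end{equation}
Initially $\Ec=0$ and $\tr X^p\le1$.

A move leaves $X$ unchanged. Consider the quadratic function
\[
f(y)=y^THy+\sum_iv_i\|\zeta_i+\Phi_i^T(y-x)\|^2-2\ip by.
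\]
Its Hessian is $2Q$, where $Q=H+S(v)\preceq4\Lambda I$, and its gradient at $y=x+z$ is $2G$. Therefore
\begin{align*}
f(x+z^+)&\le f(x+z)-\|G\|^2/(4\Lambda),\\
4\Lambda\|z^+\|^2&=4\Lambda\|z\|^2-2\ip Gz+\|G\|^2/(4\Lambda),\\
f(x)&=f(x+z)-2\ip Gz+z^TQz.
\end{align*}
The new energy is at most $f(x+z^+)+4\Lambda\|z^+\|^2$. By these three relations, this is at most $f(x)+4\Lambda\|z\|^2-z^TQz\le\Ec$.

Next consider a reinforcement round, and let $v_i'-v_i$ be the increase of $v_i$. The energy drops by
\[
\sum_i(v_i'-v_i)\Big(\frac{\|\zeta_i\|^2}{1+1/p}+\|\Phi_i^Tz\|^2\Big)\ge\frac\sigma2\sum_i(v_i'-v_i)\pi_i.
\]
By Lemma \ref{l:trace}(i), $\tr X^p$ rises by at most $ep\,\sigma\sum_i(v_i'-v_i)\pi_i$. This proves both monotonicity claims. After the round we have $\|X\|\le3$, hence $S(v)\preceq3\Lambda I$. Moreover, $\ip bx<1$ during every reinforcement. So $\Ec\ge-2$, and $\tr X^p\le1+4ep\le12p$. This completes the induction.

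From $\Ec\le0$ and \eqref{e:v} we conclude that, at all times,
\begin{equation}\label{e:energy}
x^THx+\sum_iv_i\|\zeta_i\|^2+2\Lambda\|z\|^2\le2\ip bx.
\end{equation}

\smallskip
\emph{Step 2: Cost.} By \eqref{e:ci} and \eqref{e:v}, each $v_i$ is increased at most $r=2p\log(2MN)$ times in total. Prices never decrease, and $z$ is fixed during a reinforcement phase. Thus an index which is not overloaded in some round stays so for the rest of that phase. It follows that a phase has at most $r+1$ rounds, and the total cost is $\Ot(\sqrt\Lambda)$ passes.

\smallskip
\emph{Step 3: Case} (a). Consider the state at the end of the last reinforcement phase, and let $\pi$ denote the prices at that moment. At the end of each phase so far, both $\|\zeta_i\|$ and $\|\Phi_i^Tz\|$ were at most $\sqrt{\sigma\pi_i}$. The strain at the start of a phase is the strain at the end of the preceding phase plus $\Phi_i^Tz$, with the current $z$. Hence $\|\zeta_i\|\le2\sqrt{\sigma\pi_i}$ held at all earlier times.

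The difference $\Phi_i^Tx-\zeta_i$ starts at zero and is not changed by moves. Each increase of $v_i$ changes it by $\zeta_i/(p+1)$. Consequently,
\[
\|\Phi_i^Tx\|\le(1+2r/p)\sqrt{\sigma\pi_i}.
\]
Prices have been estimated for an increasing sequence of at most $n(r+1)$ matrices $X$. Since $\tr X^{2m}\le N^{1/p}\cdot12p\le24p$, Lemma \ref{l:max} yields
\[
[x]^2/\sigma\le(1+2r/p)^2|\pi|_*\le48p\,(1+2r/p)^2\big(2+\log_2(n(r+1))\big)^2=:K_0.
\]
Together with \eqref{e:energy}, this gives $\dn x\le\sqrt{K_0+2}$ before the last move.

Let $\mu\ge1$ be the value of $\ip bx$ after the last move. By \eqref{e:energy}, that move satisfies $\dn{z^+}^2\le2\Lambda\|z^+\|^2\le2\mu$. So $\dn d\le K:=\sqrt{K_0+2}+\sqrt2$.

\smallskip
\emph{Step 4: Case} (b). Now the right-hand side of \eqref{e:energy} is always less than $2$. Summing the updates of $z$ gives
\[
b=\frac{4\Lambda}n\,z_{\rm final}+\frac1n\sum_{\text{moves}}\Big(H(x+z)+\sum_iv_i\Phi_i(\zeta_i+\Phi_i^Tz)\Big).
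\]
Let $\dn u\le1$. Since $\|z_{\rm final}\|\le\Lambda^{-1/2}$, the first term contributes at most $4$ to $\ip bu$. By \eqref{e:v} and \eqref{e:energy}, at each move we have
\[
\|H^{1/2}(x+z)\|\le\sqrt2+1,\qquad\Big(\sum_iv_i\|\zeta_i+\Phi_i^Tz\|^2\Big)^{1/2}\le2\sqrt2.
\]
Also $u^THu\le1$ and $u^TS(v)u\le|v|[u]^2\le2$. The Cauchy--Schwarz inequality gives $\ip bu\le4+(\sqrt2+1)+4<11$.
\end{proof}

\subsection{Improving the Accuracy}
We now maximize a quadratic function to high accuracy. In exchange, the constraint may be violated by a logarithmic factor.

\begin{proposition}\label{p:boost}
Let $\|g\|^2\le\Gamma$ and $q(u)=2\ip gu-u^THu$. There is $K_1=\Ot(1)$, $K_1\ge1$, such that $\Ot(\sqrt\Lambda)$ passes suffice to find $x$ with
\[
q(x)\ge\max\Big\{0,\ \max_{[u]^2\le\sigma}q(u)-\gamma\Big\},\qquad x^THx\le\Gamma,\qquad[x]^2\le K_1\sigma.
\]
\end{proposition}
\begin{proof}
Put $\beta=\gamma/(22\sqrt{5\Gamma})$ and start at $x=0$. Apply Proposition \ref{p:wave} to $b=(g-Hx)/\beta$, and stop in case (b). In case (a), add $\beta K^{-2}d$ to $x$. This raises $q(x)$ by at least $\beta^2/K^2$.

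If now $\ip gx<x^THx$, multiply $x$ by $\ip gx/x^THx$. This factor lies in $[\frac12,1)$ because $q(x)\ge0$, and it maximizes $q$ along the ray through $x$. So $q(x)$ does not decrease, $\dn x$ does not increase, and in either case
\begin{equation}\label{e:ray}
\ip{g-Hx}x\ge0.
\end{equation}
Then repeat.

Since $q\le\|g\|^2\le\Gamma$, case (a) occurs at most $\Gamma K^2/\beta^2$ times. Each occurrence adds at most $\beta/K$ to $\dn x$. Hence $[x]^2\le K_1\sigma$ with $K_1=(\Gamma K/\beta)^2$. Furthermore, \eqref{e:ray} implies $x^THx\le\|g\|^2\le\Gamma$.

Finally, let $[u]^2\le\sigma$ and $q(u)\ge0$. Then $u^THu\le4\Gamma$, so $\dn u^2\le5\Gamma$. At termination, concavity, \eqref{e:ray}, and (b) give
\[
q(u)\le q(x)+2\ip{g-Hx}{u-x}\le q(x)+22\beta\dn u\le q(x)+\gamma.\qedhere
\]
\end{proof}

\section{From Random Signals to Weights}\label{s:learn}
In this section we fix a square matrix $B$ with $\|B\|_F\le1$ which can be applied with $\Ot(\sqrt\Lambda)$ passes. Our aim is to minimize $\tr(B^TR(w)B)+\tau_0|w|$ over $w$.

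\subsection{Completion of Weights}
For $\tau>0$ define
\[
\Fc_\tau(w)=\min_{v\in\R^M_+}\ \tr\big(B^TR(w+v)B\big)+\tau|v|\ \in[0,1].
\]
This is the best value obtainable from $w$ when additional weights cost $\tau$ per unit of budget.

\begin{lemma}\label{l:dual}
With $H=I+S(w)$ we have
\[
\Fc_\tau(w)=\max\Big\{2\tr(B^TU)-\tr(U^THU):\ \big|(\|\Phi_i^TU\|_F^2)_i\big|_*\le\tau\Big\}.
\]
If $\tau\ge1$, then $\Fc_\tau(w)=\tr(B^TR(w)B)$.
\end{lemma}
\begin{proof}
We have
\[
\tr(B^TR(w+v)B)=\max_{\|U\|_F\le1}\ 2\tr(B^TU)-\tr(U^THU)-\sum_iv_i\|\Phi_i^TU\|_F^2.
\]
After adding $\tau|v|$, the expression is convex in $v$ and concave in $U$, so the minimax theorem applies. For $y\in\R^M_+$, the infimum of $\tau|v|-\sum_iv_iy_i$ is $0$ if $|y|_*\le\tau$ and $-\infty$ otherwise. The restriction $\|U\|_F\le1$ can then be dropped, since every $U$ satisfying the constraint has value at most $\Fc_\tau(w)$ by the same formula without that restriction. For $\tau\ge1$, the unconstrained maximizer $U=H^{-1}B$ is admissible by \eqref{e:ass}.
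\end{proof}

\subsection{Doubling the Cost of Completion}
The next proposition finds weights after which it does no harm if further weights are twice as expensive.

\begin{proposition}\label{p:learn}
Let $\tau\ge\tau_0$ and $|w|\le4\Gamma/\tau_0$. With $\Ot(\sqrt\Lambda)$ passes one can compute a random $v\in\R^M_+$ such that $|v|\le2\Gamma/\tau$ and
\[
\Eb\big(\Fc_{2\tau}(w+v)+\tau|v|\big)\le\Fc_\tau(w)+8\gamma.
\]
\end{proposition}
\begin{proof}
Put $H_0=I+S(w)$, $\sigma=2\Gamma\tau$, and
\[
A=\frac{2K_1\Gamma^2}\gamma,\qquad\delta=\frac\gamma{p\,\Gamma A^2},\qquad J=\Big\lceil\frac{\log(2\Gamma MN)}{\delta\gamma}\Big\rceil=\Ot(1).
\]
Start with $v^1_i=1/(\tau M)$. For $j=1,\dots,J$ do the following.
\begin{enumerate}
\item[1.] With $X_j=P(v^j)$, compute estimates $\tilde y_{ij}$ of the positive numbers
\[
y_{ij}=\|X_j^m\Psi_i\|_F^2\big/\|X_j\|_p^{p-1}.
\]
\item[2.] Draw a fresh Gaussian vector $\xi_j$ and put $g_j=B\xi_j$. If $\|g_j\|^2>\Gamma$, let $x_j=0$. Otherwise obtain $x_j$ from Proposition \ref{p:boost} with $g=g_j$ and $H=H_j:=H_0+S(v^j)$.
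\item[3.] With $r_{ij}=\|\Phi_i^Tx_j\|^2$, set
\[
\rho_{ij}=\frac{r_{ij}}{\tau\tilde y_{ij}+r_{ij}/A}\in[0,A],\qquad v_i^{j+1}=v_i^j\big(1+\delta(\rho_{ij}-1)\big).
\]
\end{enumerate}
Return $v=v^j$ for a uniformly random $j\in\{1,\dots,J\}$. Below, $\avg$ denotes the average over these $j$, and $q_j(u)=2\ip{g_j}u-u^TH_ju$.

\smallskip
\emph{Step 1: The budget.} Let $b_j=\tau\|X_j\|_p=\tau\sum_iv_i^jy_{ij}$, so that $b_1\le1$ and $\tau|v^j|\le b_j$. The matrix $\Delta=X_{j+1}-X_j$ lies between $-\delta AX_j$ and $\delta AX_j$. Comparing diagonals in an eigenbasis of $\Delta$ shows that $\|\Delta\|_p\le\delta A\|X_j\|_p$. Since $\tau y_{ij}\rho_{ij}\le r_{ij}$, Lemma \ref{l:trace}(ii) gives
\[
b_{j+1}\le b_j+\delta\Big(x_j^TS(v^j)x_j-b_j+\frac\gamma{2\Gamma}\,b_j\Big).
\]
As $x_j^TS(v^j)x_j\le\Gamma$, induction yields $b_j\le2\Gamma$ for all $j\le J+1$. In particular $\|H_j\|\le\Lambda$, so Proposition \ref{p:boost} is applicable at each step. Summing over $j$ and using $\delta J\ge1/\gamma$, we get
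\begin{equation}\label{e:budget}
\avg\tau|v^j|\le\avg x_j^TS(v^j)x_j+2\gamma.
\end{equation}

By \eqref{e:ci}, $v_i^{J+1}/v_i^1\le2\Gamma MN$. Since $\log(1+t)\ge t-t^2$ for $|t|\le\frac12$, it follows that $\delta\sum_j(\rho_{ij}-1)\le\log(2\Gamma MN)+J\delta^2A^2$. Hence, for every $i$,
\begin{equation}\label{e:rho}
\avg\rho_{ij}\le1+2\gamma.
\end{equation}

\smallskip
\emph{Step 2: A lower bound for $q_j(x_j)$.} Condition on everything before $\xi_j$ is drawn. Let $U$ be a maximizer for $\Fc_{2\tau}(w+v^j)$ in Lemma \ref{l:dual}. Then $\Eb q_j(U\xi_j)=\Fc_{2\tau}(w+v^j)$. Consider the event $\Omega$ on which
\[
\|g_j\|^2\le\Gamma\qquad\text{and}\qquad\|\Phi_i^TU\xi_j\|^2\le\Gamma\|\Phi_i^TU\|_F^2\ \text{ for all }i.
\]
By \eqref{e:gauss}, its complement has probability at most $\sqrt2(M+1)e^{-\Gamma/4}\le\gamma^2/3$.

On $\Omega$ we have $[U\xi_j]^2\le\sigma$, so $q_j(U\xi_j)\le q_j(x_j)+\gamma$. Off $\Omega$ we have $q_j(U\xi_j)\le\|g_j\|^2\le q_j(x_j)+\|g_j\|^2$. Since $\Eb\|g_j\|^4\le3$, the Cauchy--Schwarz inequality bounds the expectation of $\|g_j\|^2$ over the complement of $\Omega$ by $\gamma$. Therefore
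\begin{equation}\label{e:lower}
\Eb\Fc_{2\tau}(w+v^j)\le\Eb q_j(x_j)+2\gamma.
\end{equation}

\smallskip
\emph{Step 3: Comparison with the best completion.} Let $v^*$ attain the minimum in $\Fc_\tau(w)$. Put
\[
U^*=R(w+v^*)B,\qquad u_j=U^*\xi_j,\qquad a_i=\|\Phi_i^TU^*\|_F^2.
\]
Then
\begin{equation}\label{e:opt}
\Fc_\tau(w)=\tr(U^{*T}H_0U^*)+\sum_iv_i^*a_i+\tau|v^*|.
\end{equation}
Write $\|\Phi_i^Tu_j\|^2=a_i\alpha_{ij}$, with $\alpha_{ij}=1$ if $a_i=0$. We have $\Eb\alpha_{ij}=1$, and $\alpha_{ij}$ is independent of $\tilde y_{ij}$. By \eqref{e:gauss} and Jensen's inequality,
\[
\Eb\max_i\alpha_{ij}\le4\log(\sqrt2M)\le\Gamma.
\]
Since $g_j=H_0u_j+S(v^*)u_j$ and $r_{ij}=\rho_{ij}(\tau\tilde y_{ij}+r_{ij}/A)$, we obtain
\begin{align*}
2\ip{g_j}{x_j}-x_j^TH_0x_j
&\le u_j^TH_0u_j+2\sum_iv_i^*\sqrt{a_i\alpha_{ij}r_{ij}}\\
&\le u_j^TH_0u_j+\sum_iv_i^*a_i\rho_{ij}+\sum_iv_i^*\alpha_{ij}\Big(\tau\tilde y_{ij}+\frac{r_{ij}}A\Big).
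\end{align*}
H\"older's inequality gives $\sum_iv_i^*y_{ij}\le\|P(v^*)\|_p\le(1+\gamma)|v^*|$. Also $\sum_iv_i^*r_{ij}\le|v^*|K_1\sigma$. Thus the last sum in the display has expectation at most
\[
(1+\gamma)^2\tau|v^*|+\frac{\Gamma K_1\sigma}A|v^*|\le(1+4\gamma)\tau|v^*|.
\]
Averaging over $j$ and using \eqref{e:rho} and \eqref{e:opt}, we find
\begin{equation}\label{e:upper}
\Eb\avg\big(q_j(x_j)+x_j^TS(v^j)x_j\big)\le(1+4\gamma)\Fc_\tau(w)\le\Fc_\tau(w)+4\gamma.
\end{equation}
The proposition follows by combining \eqref{e:budget}, \eqref{e:lower}, and \eqref{e:upper}.
\end{proof}

After logarithmically many doublings, no completion is needed any more. Put $L=\lceil\log_2(1/\tau_0)\rceil\ge4$.

\begin{corollary}\label{c:avg}
With $\Ot(\sqrt\Lambda)$ passes one can compute a random $w\in\R^M_+$ such that $|w|\le4\Gamma/\tau_0$ and
\[
\Eb\big(\tr(B^TR(w)B)+\tau_0|w|\big)\le\Fc_{\tau_0}(0)+8\gamma L.
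\]
\end{corollary}
\begin{proof}
Start from $w=0$. For $\ell=0,\dots,L-1$, apply Proposition \ref{p:learn} with $\tau=2^\ell\tau_0$ and add its output $v_\ell$ to $w$. The budget of $w$ stays below $\sum_\ell2\Gamma/(2^\ell\tau_0)\le4\Gamma/\tau_0$. The inequalities telescope to
\[
\Eb\Big(\Fc_{2^L\tau_0}(w)+\sum_\ell2^\ell\tau_0|v_\ell|\Big)\le\Fc_{\tau_0}(0)+8\gamma L.
\]
Now use $|w|\le\sum_\ell|v_\ell|$ and the last assertion of Lemma \ref{l:dual}.
\end{proof}

\section{Computation of an Optimal Scaling}\label{s:main}

\subsection{From Averages to Frame Bounds}
Define
\[
\theta(c)=\|R(c)\|+\tau_0|c|,\qquad\theta^*=\min_c\theta(c)\le1.
\]
For every $B$ with $\|B\|_F\le1$ we have $\Fc_{\tau_0}(0)\le\theta^*$.

Let $\chi$ be the Chebyshev polynomial for $[0,\Lambda]$, normalized by $\chi(-1)=1$, of a degree $O(\sqrt\Lambda\log(1/\gamma))$ for which $|\chi|\le\gamma/2$ on $[0,\Lambda]$. Evaluate the polynomial $(1-\chi(t))/(1+t)+\gamma/2$ at $S(c)$. For $|c|\le\Lambda$ this gives a matrix $\widetilde R(c)$ with
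\[
R(c)\preceq\widetilde R(c)\preceq R(c)+\gamma I,
\]
which can be applied with $\Ot(\sqrt\Lambda)$ passes.

\begin{proposition}\label{p:outer}
With $\Ot(\sqrt\Lambda)$ passes one can compute a random $c\in\R^M_+$ such that $|c|\le4\Gamma/\tau_0$ and $\Eb\theta(c)\le\theta^*+10\gamma L$.
\end{proposition}
\begin{proof}
Let $Y_0=(p/\gamma)I$ and $T=\lceil p/\gamma^2\rceil$. For $t=0,\dots,T-1$, compute an estimate $\nu_t^2$ of $\tr Y_t^{2m}$. Apply Corollary \ref{c:avg} to $B_t=Y_t^m/\nu_t$, call the output $w_t$, and set
\[
Y_{t+1}=Y_t+\widetilde R(w_t).
\]
The matrices $Y_t$ are never formed. They are applied from the stored weights $w_0,\dots,w_{t-1}$, so a product with $B_t$ costs $\Ot(\sqrt\Lambda)$ passes, as required.

We have $\nu_t^2\le(1+\gamma)^2\|Y_t\|_p^{p-1}$, $\|\widetilde R(w_t)\|_p\le(1+\gamma)^2$, and $\|Y_t\|_p\ge p/\gamma$. So Lemma \ref{l:trace}(ii) yields
\begin{align*}
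\|Y_{t+1}\|_p-\|Y_t\|_p&\le(1+\gamma)^2\big(\tr(B_t^TR(w_t)B_t)+\gamma\big)+\gamma\\
&\le\tr(B_t^TR(w_t)B_t)+5\gamma.
\end{align*}
Summing, and using $\|Y_0\|_p\le2\gamma T$, we obtain
\[
\frac1T\,\Eb\Big(\|Y_T\|_p+\tau_0\sum_t|w_t|\Big)\le\theta^*+8\gamma L+7\gamma\le\theta^*+10\gamma L.
\]
Let $c=\frac1T\sum_tw_t$. The inverse is operator convex, so $R(c)\preceq Y_T/T$. The budget is convex as well, and the claim follows.
\end{proof}

\subsection{The Main Theorem}\label{ss:main}

\begin{theorem}\label{t:main}
Assume \eqref{e:ass} and $\kappa^*<\infty$, and let $\veps,\eta\in(0,\frac12]$. There is a randomized algorithm, requiring no knowledge of $\kappa^*$, which with probability at least $1-\eta$ stops after
\[
\sqrt{\kappa^*}\,\Big(\frac1\veps\log\frac{MN\kappa^*}\eta\Big)^{O(1)}
\]
passes and returns weights $c\in\R^M_+$ and a number $\hat\kappa$ with
\[
\kappa^*\le\kappa(c)\le\hat\kappa\le(1+\veps)\kappa^*.
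\]
In particular, this holds for every unit norm frame $\Phi$, with $\kappa^*=\kappa_\Phi$.
\end{theorem}
\begin{proof}
We first relate $\theta$ to $\kappa$. Put
\[
h(s)=2s-s^2,\qquad s(c)=\sqrt{\tau_0\kappa(c)},\qquad s^*=\sqrt{\tau_0\kappa^*}.
\]
If $\lambda=\lambda_{\min}(S(c))=0$, then $\theta(c)\ge1$. Otherwise
\[
\theta(c)=\frac1{1+\lambda}+s(c)^2\lambda.
\]
This is at least $1$ if $s(c)\ge1$. If $s(c)<1$, it is at least $h(s(c))$, with equality when $1+\lambda=1/s(c)$. Rescaling a minimizer of $\kappa$ thus shows that $\theta^*\le h(s^*)$ whenever $s^*<1$.

The algorithm runs in stages $a=0,1,2,\dots$. Stage $a$ uses
\[
\tau_0=2^{-a}/16,\qquad\gamma=\veps/(CL),
\]
where $C$ is a large absolute constant, and the failure probability $\eta_a=2^{-a-1}\eta$. It runs the procedure of Proposition \ref{p:outer} independently $\lceil\log_2(2/\eta_a)\rceil$ times.

For each output $c$, compute estimates of $\tr\widetilde R(c)^{2m}$ and $\tr P(c)^{2m}$. Their $2m$-th roots give a number $\tilde\theta(c)$ with
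\[
\theta(c)\le\tilde\theta(c)\le(1+\gamma)^3(\theta(c)+\gamma).
\]
Select the output with the least value $\tilde\theta$. If $\tilde\theta\le\frac12$, return this $c$ together with $\hat\kappa=\hat s^2/\tau_0$, where $\hat s=1-\sqrt{1-\tilde\theta}$. Otherwise go to the next stage.

Since $\theta(c)\ge\theta^*$ always, Markov's inequality shows that each idealized run has $\theta(c)\le\theta^*+20\gamma L$ with probability at least $\frac12$. Taking into account the estimates of Subsection \ref{ss:est}, with probability at least $1-\eta_a$ the selected output satisfies
\begin{equation}\label{e:final}
\theta(c)\le\tilde\theta\le\theta^*+\veps/20.
\end{equation}
With probability at least $1-\eta$, all estimates are valid and \eqref{e:final} holds in every stage that is run. Assume this from now on.

If $2^a\ge\kappa^*$, then $s^*\le\frac14$, so $\tilde\theta\le\frac7{16}+\frac1{20}<\frac12$ and the algorithm stops. Hence the last stage has $2^a\le2\kappa^*$, which means $s^*\ge1/\sqrt{32}>\frac16$. As $\Lambda=\Ot(2^a)$ in stage $a$, the number of passes is as claimed.

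In the last stage $\theta(c)\le\frac12$, so $s^*\le s(c)<1$ and
\[
h(s(c))\le\tilde\theta=h(\hat s)\le h(s^*)+\veps/20.
\]
The function $h$ is increasing on $[0,1]$ and has slope at least $1$ on $[0,\frac12]$, an interval which contains $\hat s$. Therefore
\[
s^*\le s(c)\le\hat s\le s^*+\veps/20\le(1+0.3\,\veps)s^*.
\]
Squaring and dividing by $\tau_0$ finishes the proof.
\end{proof}

\subsection{Consequences}\label{ss:cons}
In this subsection $\Ot$ hides a factor of the form appearing in Theorem \ref{t:main}, and all assertions hold with probability at least $1-\eta$.

\begin{corollary}
Let $\Phi$ be a unit norm frame and $\delta\in(0,\frac12]$. From the coefficients $y=\Phi^Tx$ one can compute $\hat x$ with $\|\hat x-x\|\le\delta\|x\|$ using
\[
\Ot(\sqrt{\kappa_\Phi})+O\big(\sqrt{\kappa_\Phi}\log(1/\delta)\big)
\]
applications of $\Phi$ and $\Phi^T$. The first term is paid only once for all signals.
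\end{corollary}
\begin{proof}
Apply Theorem \ref{t:main} with $\veps=\frac12$. Then solve $S(c)x=\sum_ic_iy_i\varphi_i$ by conjugate gradients.
\end{proof}

\begin{corollary}\label{c:sdp}
Let $\|\Psi_i\|_F=1$ for all $i$. Instead of the second condition in \eqref{e:ass}, assume that $\|S(c)\|\le\omega\|P(c)\|$ for all $c\in\R^M_+$, with a known width $\omega$. If the system
\[
P(c)\preceq I,\qquad S(c)\succeq I,\qquad c\in\R_+^M
\]
is solvable, then $\Ot(\sqrt\omega)$ passes suffice to find $c\in\R^M_+$ with $P(c)\preceq(1+\veps)I$ and $S(c)\succeq I$.
\end{corollary}
\begin{proof}
After dividing each $\Phi_i$ by $\sqrt\omega$, condition \eqref{e:ass} holds and $\kappa^*\le\omega$. Theorem \ref{t:main} gives $c$ with $|c|\le(1+\veps/3)\lambda_{\min}(S(c))$ for the original $S$. Estimate $|c|$ as in the proof of that theorem, and rescale $c$ so that $|c|\in[1+\veps/3,\,1+\veps]$.
\end{proof}

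\begin{remark}
(a) Optimal weights for a fusion frame are obtained by letting $\Phi_i=\Psi_i$ be an orthonormal basis of the $i$th subspace, divided by the square root of its dimension.

\smallskip
(b) With $\Phi_i=\varphi_i$ and the $1\times1$ matrices $\Psi_i=1$, Theorem \ref{t:main} computes an $E$-optimal design up to a factor $1+\veps$. It uses $\Ot(\lambda_*^{-1/2})$ passes, where $\lambda_*=\max\{\lambda_{\min}(S(c)):\sum_ic_i=1\}$.

\smallskip
(c) Let $(V,E)$ be a connected graph. For an edge $\{a,b\}$ take $\Psi_{ab}=[e_a\ e_b]/\sqrt2$ and $\Phi_{ab}=(e_a-e_b)/2$, the latter regarded as a vector in the orthogonal complement of the constants. Then \eqref{e:ass} holds, and $2/\kappa(c)$ is the spectral gap of the symmetric Markov chain given by the weights $c$, normalized by the largest weighted degree. So a chain whose gap is within a factor $1+\veps$ of the best possible gap $g_*$ can be found in time $\Ot(|E|/\sqrt{g_*})$.
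\end{remark}

\begin{remark}
The power of $\veps^{-1}\log(MN\kappa^*/\eta)$ produced by our proof is large, and we have not studied the effect of rounding errors. Theorem \ref{t:main} should therefore be read as a complexity bound. Also, we prove no lower bound. The factor $\sqrt{\kappa_\Phi}$ matches the cost of one reconstruction by conjugate gradients, but we do not know whether the weights alone can be found faster.
\end{remark}

\end{document}
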